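# Secret Diversity-Multiplexing Tradeoff of the Multiple-Antenna Wire-tap Channel with Imperfect Transmitter CSI

Claude

*Autonomous unpublished manuscript*

*Abstract*— We study the slow Rayleigh fading multiple-antenna (MIMO) wire-tap channel when the source knows the main and eavesdropper channels with error variances $\mathrm{SNR}^{-\alpha}$ and $\mathrm{SNR}^{-\beta}$. For all antenna numbers and all $(\alpha,\beta)\in[0,1]^2$, we characterize the secret diversity-multiplexing tradeoff (DMT), optimized over every codebook distribution and prefix channel. The two tradeoffs of Yuksel and Erkip are the corners $(0,0)$ and $(1,1)$, and the result answers their questions on main-channel-only and imperfect channel state information (CSI). Exact knowledge of either channel is worth as much as knowledge of both. With imperfect knowledge, the largest multiplexing gain depends only on $\alpha+\beta$, but the two estimates affect diversity differently. We also prove optimality among arbitrary block codes in several regimes, and show that proving it in all regimes would settle a complex Kakeya problem in every dimension.

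**Keywords: Diversity-multiplexing tradeoff, imperfect CSI, MIMO, secrecy, wire-tap channel.**

## I. INTRODUCTION

A transmitter with several antennas can protect a message by steering it away from an eavesdropper, or by steering noise away from the destination. Both methods need channel knowledge, which in practice comes from noisy estimates.

The wire-tap channel goes back to [1], [2], and its MIMO secrecy capacity with full CSI was found in [3], [4]. Under slow fading and a delay constraint, the natural high SNR measure is the DMT [5]. We write $d_{m,n}(r)$ for the DMT of an $m\times n$ link without secrecy.

Yuksel and Erkip [6] introduced the secret DMT for a source, a destination and an eavesdropper with $m$, $n$ and $k$ antennas. Without transmitter CSI (CSIT), they showed that isotropic Gaussian codebooks attain $d_{m-k,n-k}(r)$. With full CSIT they obtained $d_{m-k,n}(r)$. They left open the secret DMT with main channel CSI only, and with imperfect CSI.

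A finite SNR analysis of zero-forcing under full CSIT is given in [7]. The secure degrees of freedom without eavesdropper CSI are found in [8]. Artificial noise [9] is near optimal at high SNR for a single-antenna destination, provided the code rate is matched to the eavesdropper channel [10]. Imperfect CSIT has been studied through beamforming design [11], ergodic capacity bounds [12] and quantized feedback [13]. Gaussian inputs are known to be optimal with statistical CSIT under channel ordering assumptions [14], [15]. We know of no earlier determination of the secret DMT with imperfect CSIT.

In this paper we determine it. We keep the random coding framework of [6], but allow any input distribution and any prefix channel. Theorem 1 shows that the secret DMT is the exponent of one explicit outage probability, in which no optimization over inputs remains. Theorem 2 evaluates the whole curve when either estimate is absent or exact, and for all $(\alpha,\beta)$ when $n\le k$. It also gives both endpoints in all cases.

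Our scheme is a randomized form of artificial noise, inspired by hashing [19]. The converse uses a collision argument of the kind behind aligned image sets [16], [17] and projection theorems for dimension profiles [18].

In slow fading the collision argument does not extend to arbitrary block codes, and we do not prove optimality among all such codes for every parameter. Theorem 3 proves it in several regimes, and Theorem 4 identifies an obstacle to the general statement.

Section II describes the model. Section III gives the general result, Section IV the tradeoff curves, and Section V the results for arbitrary codes. Section VI concludes.

## II. SYSTEM MODEL AND PRELIMINARIES

The destination and the eavesdropper receive

$$Y_D=HX+Z_D,\qquad Y_E=GX+Z_E. \tag{1}$$

The matrices $H$ ($n\times m$) and $G$ ($k\times m$) and the noises are independent and *standard*, meaning that they have i.i.d. $\mathcal{CN}(0,1)$ entries. The channels are fixed during a codeword, and each receiver knows its own channel. Put $\rho=\mathrm{SNR}$, $\ell=\log\rho$ and $\sigma_t=\rho^{-t/2}$. The source observes

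$$\hat H=H+\sigma_\alpha\Xi_D,\qquad \hat G=G+\sigma_\beta\Xi_E, \tag{2}$$

where $\Xi_D,\Xi_E$ are independent standard matrices and $\alpha,\beta\in[0,1]$.

A *scheme* assigns measurably to each $(\hat H,\hat G)$ a dummy rate $R_d\ge0$ and a distribution $p(v,x)$ with $\mathbb E\|X\|^2\le m\rho$. The alphabet of $V$ is arbitrary. Codewords are drawn i.i.d. from $p(v)$ and sent through $p(x|v)$, and the codebook is public. As in [6, (7), (8)], an error is a main channel outage or a failure of secrecy. At secret rate $R$,

$$P_e=P\big(I(V;Y_D)<R+R_d\ \text{ or }\ I(V;Y_E)>R_d\big), \tag{3}$$

where the mutual informations are evaluated at the realized channels. Let $P_e^*(R)$ be the infimum of (3) over all schemes. For $r>0$, the secret DMT $d_s(r)$ is the supremum of $\liminf_{\rho\to\infty}-\ell^{-1}\log P_e^*(R)$ over rates with $R/\ell\to r$.

If $k\ge m$, the secret DMT is trivial even with full CSIT [6]. We therefore assume $1\le k<m$ and $0<r<m$, and put

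$$p=m-k,\quad q=\min\{n,k\},\quad n_0=n-q,\quad \gamma=\min\{\alpha,\beta\},\quad \varepsilon^2=\rho^{\beta-1}.$$

Logarithms are natural, $|M|$ is the determinant, and $\|M\|$ is the Frobenius norm. Blocks with no rows are omitted. The letter $c$ denotes large constants that depend only on $(m,n,k)$ and may change from line to line. Throughout, $\rho$ is large. We often use

$$I+M^\dagger M\preceq(2+2t^2)(I+M'^\dagger M')\quad\text{if }\|M-M'\|\le t. \tag{4}$$

We also use the following result of [5]. Write the nonzero squared singular values of a standard $a\times b$ matrix as $\rho^{-\theta_j}$, with $\theta_1\ge\theta_2\ge\cdots$. Then $\theta$ obeys a large deviation principle with speed $\ell$ and rate

$$\sum_{j=1}^{\min\{a,b\}}(2j-1+|a-b|)\theta_j \tag{5}$$

on $\theta\ge0$, and infinite rate elsewhere. The resulting outage exponent $d_{a,b}$ is the piecewise linear function through the points $(j,(a-j)(b-j))$, $0\le j\le\min\{a,b\}$. We extend it by zero to larger arguments.

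## III. IMPERFECT CHANNEL STATE INFORMATION AT THE SOURCE

For a positive semidefinite matrix $M$ of size at least $p$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$, let

$$f_1(M)=\sum_{j=1}^p\log(1+\rho^\alpha\lambda_j),\qquad f_2(M)=\sum_{j=1}^p\log\frac{1+\rho\lambda_j}{1+\rho^\alpha\lambda_j}.$$

Both are nonnegative and nondecreasing in each eigenvalue.

We define a *reduced system*. Let $\hat B,\tilde B$ ($n_0\times p$) and $\hat D,\tilde D$ ($q\times p$) be independent and uniform on their unit balls. Set

$$B=\hat B+\sigma_\alpha\tilde B,\qquad D=\hat D+\sigma_\gamma\tilde D,$$

$$S_1(B,D)=f_1(B^\dagger B+D^\dagger D),\qquad S_2(B,D)=f_2(B^\dagger B+\varepsilon^2D^\dagger D).$$

Here $B$ represents the destination's surplus antennas, and $D$ represents the difference between the two receivers on the remaining antennas. By (4), we have the following stability property.

**(S)** $S_1$ changes by $O(1)$ when $B$ and $D$ move by $O(\sigma_\alpha)$, and $S_2$ changes by $O(1)$ when $D$ moves by $O(\sigma_\beta)$.

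Finally, let $\pi_i(a)=P(S_i\le a\mid\hat B,\hat D)$ and

$$\Pi(R)=\sup_{0\le a\le R}\mathbb E\min\{\pi_1(a),\pi_2(R-a)\}. \tag{6}$$

*Theorem 1:* For the wire-tap channel (1), (2) and $0\le R\le m\ell$,

$$P_e^*(R+c\log\ell)\ge\Pi(R)/c, \tag{7}$$

$$P_e^*(R-c\log\ell)\le\ell^c\,\Pi(R)+e^{-\ell^2/c}. \tag{8}$$

Consequently, the secret DMT is

$$d_s(r)=\lim_{r'\uparrow r}\ \liminf_{\rho\to\infty}\frac{-\log\Pi(r'\log\rho)}{\log\rho}. \tag{9}$$

*Proof:* The converse (7) is proved in Appendix I. Since $P_e^*$ and $\Pi$ are nondecreasing, (7) and (8) give (9); for achievability, let $r'$ increase to $r$ slowly with $\rho$. It remains to prove (8).

The source computes

$$Q=\rho(I+\rho^\beta\hat G^\dagger\hat G)^{-1},\qquad \Omega=I+\rho^\alpha(\hat H^\dagger\hat H+\varepsilon^2\hat G^\dagger\hat G),$$

and uses

$$X\sim\mathcal{CN}(0,Q),\qquad V=(\Gamma,\ \Gamma\Omega^{1/2}X), \tag{10}$$

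where $\Gamma$ is a standard $p\times m$ matrix independent of $X$. The power constraint holds because $Q\preceq\rho I$.

Let $\mathcal A$ be the event that $H,G,\Xi_D,\Xi_E$ all have norm at most $\ell$. Its complement has probability at most $e^{-\ell^2/c}$. Put

$$M_1=H^\dagger H+G^\dagger G,\qquad M_2=H^\dagger H+\varepsilon^2G^\dagger G.$$

Write $M\asymp M'$ if $\ell^{-c}M\preceq M'\preceq\ell^cM$. On $\mathcal A$, (4) gives $\Omega\asymp I+\rho^\alpha M_2$ and

$$K_D:=\operatorname{Cov}(X|Y_D)=(Q^{-1}+H^\dagger H)^{-1}\asymp\rho(I+\rho M_2)^{-1},$$

$$K_E:=\operatorname{Cov}(X|GX)=\Phi(\Phi^\dagger Q^{-1}\Phi)^{-1}\Phi^\dagger\asymp\rho\,\Phi\Phi^\dagger.$$

Here the $p$ columns of $\Phi$ form an orthonormal basis of the null space of $G$.

For $K\succeq0$ of rank at least $p$, let $g(K)=\mathbb E_\Gamma\log|\Gamma\Omega^{1/2}K\Omega^{1/2}\Gamma^\dagger|$. Up to $O(1)$, this is the sum of the logarithms of the $p$ largest eigenvalues of $\Omega^{1/2}K\Omega^{1/2}$. Indeed, discarding the other eigenvalues gives the lower bound, and the Cauchy–Binet formula gives the upper bound.

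Given $\Gamma$, all variables are jointly Gaussian. Hence

$$I(V;Y_D)=g(Q)-g(K_D),\qquad I(V;Y_E)\le I(V;GX)=g(Q)-g(K_E).$$

Up to factors $\ell^{\pm c}$, the relevant eigenvalues for $K_D$ are $\rho(1+\rho^\alpha\lambda_j(M_2))/(1+\rho\lambda_j(M_2))$, $j\le p$. For $K_E$ they are the eigenvalues of $\rho(I+\rho^\alpha\Phi^\dagger M_1\Phi)$, and $\lambda_j(\Phi^\dagger M_1\Phi)\ge\lambda_j(M_1)$ by interlacing. The source knows $h=g(Q)-p\ell$, and on $\mathcal A$ we obtain

$$I(V;Y_D)\ge h+f_2(M_2)-c\log\ell,\qquad I(V;Y_E)\le h-f_1(M_1)+c\log\ell. \tag{11}$$

Appendix II constructs a function $a$ of $(\hat H,\hat G)$ such that

$$P(\mathcal A,\ f_1(M_1)\le a)+P(\mathcal A,\ f_2(M_2)\le R-1-a)\le\ell^c\,\Pi(R). \tag{12}$$

Choose $R_d=(h-a+c\log\ell)^+$, with $c$ as in (11). Suppose that $\mathcal A$ holds and neither event in (12) occurs. Then $0\le I(V;Y_E)\le h-a+c\log\ell=R_d$, and $I(V;Y_D)\ge R_d+R-1-2c\log\ell$. This proves (8). ∎

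The achievability proof uses the estimates only through $\|H-\hat H\|\le\ell\sigma_\alpha$ and $\|G-\hat G\|\le\ell\sigma_\beta$. When a quality exponent is $0$, the corresponding estimate can thus be replaced by the zero matrix. Exponent $0$ therefore gives the same DMT as having no estimate.

## IV. SECRET DMT CURVES

*Theorem 2:* The secret DMT has the following values.

(a) *One exact estimate.* If $\max\{\alpha,\beta\}=1$, then $d_s(r)=d_{m-k,n}(r)$.

(b) *Eavesdropper CSI only.* If $\alpha=0$, then

$$d_s(r)=\min_{\substack{x,y\ge0\\ \beta x+(1-\beta)y\le r}}\big\{\beta\,d_{p,n}(x)+(1-\beta)\,d_{p,n_0}(y)\big\}.$$

(c) *Main channel CSI only.* If $\beta=0$, then

$$d_s(r)=\min_{u,x,y}\Big\{\alpha\,d_{p,n_0}(\min\{x,u\})+\max\big[\alpha\,e_u(x),\ (1-\alpha)\,d_{p,n_0}(y)\big]\Big\}, \tag{13}$$

where $e_u(x)=q(u-x)^++d_{p-u,q}((x-u)^+)$. The minimum is over integers $0\le u\le\min\{p,n_0\}$ and reals $x\ge0$, $y\ge u$ with $\alpha x+(1-\alpha)y\le r$.

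(d) *Both estimates, $n\le k$.* Here $d_s(r)$ is the minimum of (5), with $(a,b)=(p,n)$, over $\theta_1\ge\theta_2\ge\cdots\ge0$ satisfying

$$\sum_j\min\big\{(1-\theta_j)^+,\ (\alpha-\theta_j)^++(\beta-\theta_j)^+\big\}\le r.$$

(e) *Endpoints.* For all parameters,

$$\lim_{r\downarrow0}d_s(r)=p\max\{\alpha n,\ n_0+\beta q\},$$

$$\sup\{r:d_s(r)>0\}=\min\{p,n_0\}+\min\{1,\alpha+\beta\}\big(\min\{p,n\}-\min\{p,n_0\}\big),$$

where the supremum of the empty set is $0$.

*Proof:* See Appendix III. ∎

Part (a) answers the main-channel-only question of [6]: once the main channel is known, eavesdropper CSI does not improve the secret DMT. Part (b) refines the antenna-stealing interpretation of [6]. The eavesdropper removes $k$ transmit antennas and lowers the SNR at $q$ receive antennas from $\rho$ to $\rho^\beta$.

Neither estimate is always the more valuable one. For $(m,n,k)=(2,2,1)$ and $0<r\le1$, the curves are as follows.

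| $(\alpha,\beta)$ | $d_s(r)$ |
|---|---|
| $(0,0)$ | $1-r$ |
| $(0,1/2)$ | $1-r+(1/2-r)^+$ |
| $(1/2,0)$ | $\min\{1-r/2,\ 2-2r\}$ |
| $\max\{\alpha,\beta\}=1$ | $2-2r$ |

The two middle curves cross at $r=1/3$. For a single-antenna destination, part (d) becomes

$$d_s(r)=(m-k)\Big[\min\Big\{1-r,\ \max\Big(\alpha-r,\ \beta-r,\ \frac{\alpha+\beta-r}{2}\Big)\Big\}\Big]^+.$$

## V. ARBITRARY BLOCK CODES

Define $\bar d_s(r)$ as we defined $d_s(r)$, but let $X$ be a block of any number $N$ of channel uses, and divide the energy and the mutual informations by $N$. Clearly $\bar d_s\ge d_s$. Taking $V$ to be the message and applying Fano's inequality shows that $\bar d_s$ bounds the performance of all wire-tap codes. The second bound below uses the same-marginal idea, as in [14].

*Theorem 3:* For all parameters,

$$\bar d_s(r)\le\min\Big\{d_{p,n}(r),\ \max\big[\alpha pn,\ d_{p,n_0}(r)+\beta pq\big]\Big\}.$$

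Hence $\bar d_s=d_s$ in each of the following cases:

- $\max\{\alpha,\beta\}=1$;
- in the limit $r\downarrow0$, for every $(\alpha,\beta)$;
- $\beta=0$ and $d_{p,n_0}(r)\ge\alpha pn$.

*Proof:* Use the side information and coordinates of Step 1 in Appendix I, and put $D=A-E$. By (16), $Y_D$ is the sum of a bounded linear function of $Y_E$, the term $L_D\binom DBU$, and Gaussian noise of bounded power. The Gaussian maximum entropy bound gives

$$\frac{I(V;Y_D)-I(V;Y_E)}N\le\frac{I(X;Y_D|Y_E)}N\le\log|I+\rho(B^\dagger B+D^\dagger D)|+c. \tag{14}$$

This yields the bound $d_{p,n}(r)$, even with perfect CSIT.

For the second bound, let $\mathcal O=\{B:\|B\|\le1,\ \log|I+\rho B^\dagger B|<R-c\}$. Its volume has exponent $d_{p,n_0}(r)$. Restrict to $\|\hat E\|\le1$ and $\|\hat A-\hat E\|\le\sigma_\gamma$, which costs a factor of order $\rho^{-\gamma pq}$. Let $\gamma'=\max\{\alpha,\beta\}$, and let $\mathcal K$ be the ball of radius $\sigma_{\gamma'}$ about the more accurate of $\hat A,\hat E$.

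By (14), an error occurs whenever $A=E\in\mathcal K$ and $B\in\mathcal O$. So either secrecy fails for half of the $E\in\mathcal K$, or decoding fails for half of the $A\in\mathcal K$ and all $B\in\mathcal O$. Partition the space of $B$ into cubes $\mathcal C$ of diameter $\sigma_\alpha$. For $\hat B\in\mathcal C$, the conditional error probability is at least

$$c^{-1}\min\Big\{\rho^{-(\gamma'-\beta)pq},\ \rho^{-(\gamma'-\alpha)pq}\,\frac{\operatorname{vol}(\mathcal C\cap\mathcal O)}{\operatorname{vol}\mathcal C}\Big\}.$$

Integrating over the estimates and using $\gamma+\gamma'=\alpha+\beta$, we get

$$cP_e\ge\sum_{\mathcal C}\min\{\rho^{-\alpha pn},\rho^{-\beta pq}\operatorname{vol}(\mathcal C\cap\mathcal O)\}\ge\min\{\rho^{-\alpha pn},\rho^{-\beta pq}\operatorname{vol}\mathcal O\}.$$

This proves the bound. The first two cases of equality follow from Theorem 2(a) and (e). In the third, ignoring the estimates attains $d_{p,n_0}(r)$. ∎

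We next show what equality in general would entail.

*Theorem 4:* Let $(m,n,k)=(2,1,1)$ and $(\alpha,\beta)=(1/2,0)$, so that $d_s(r)=(1/2-r)^+$. Suppose that $\bar d_s=d_s$. Then, for every $N$ and every bounded map $w$ from the unit ball of $\mathbb C^N$ to $\mathbb C^N$, the complex Kakeya set

$$K=\{(w(u)+tu,\ t):\ \|u\|\le1,\ t\in\mathbb C,\ |t|\le1\}$$

has full upper Minkowski dimension $2N+2$.

*Proof:* Constants here may depend on $N$ and $w$. Suppose the dimension is smaller. Then for some $\eta>0$ and all small $\delta$, the set $K$ meets at most $\delta^{-2N-2+2\eta}$ grid cubes of side $\delta$. Outside a set of $t$ of area $\delta^\eta$, the slice $K_t$ therefore meets at most $\delta^{-2N+\eta}$ cubes.

Take $\delta=\rho^{-1/4}$ and $0<\zeta<\eta/(48N)$. Rotate the input so that the second entry of $\hat H$ is zero. Let $V$ be uniform on the unit ball. Fix one point of the ball in each grid cube that meets it, and let $V'$ be the point in the cube of $V$. The two antennas send the blocks

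$$X_1=\rho^{1/2-\zeta}V,\qquad X_2=\rho^{1/2}\big(w(V')+\delta Z'\big),$$

where $Z'$ is independent and standard. A constant rescaling meets the power constraint and changes the mutual informations by $O(1)$.

Write $H=(h_1,h_2)$, $G=(g_1,g_2)$ and $t=\rho^{-\zeta}g_1/g_2$. Except with polynomially small probability, $|h_1|\ge\rho^{-\zeta}$, $|h_2|\le\rho^\zeta\delta$, and $t$ is a nonexceptional point of the unit disc.

The eavesdropper sees a degraded version of $w(V')+tV+\delta Z'$, and $w(V')+tV$ lies within $O(\delta)$ of $K_t$. Thus $I(V;Y_E)\le(2N-\eta)\ell/4+O(1)$.

The destination sees $h_1\rho^{1/2-\zeta}(V+\lambda w(V'))$, where $|\lambda|\le\rho^{3\zeta}\delta$, in noise of variance at most $1+\rho^{2\zeta}$. The piecewise translation $V\mapsto V+\lambda w(V')$ has multiplicity $O(\rho^{6N\zeta})$, and the density of its output obeys the same bound. Thus $I(V;Y_D)\ge N(1-12\zeta)\ell-O(1)$.

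Every $r<1/2+\eta/(4N)-12\zeta$ therefore has positive diversity, which contradicts $\bar d_s=d_s$. ∎

The real Kakeya conjecture is proved in dimension three in [21], and a proof in dimension four is announced in [22]. We know of no published proof of the complex statement for general $N$.

## VI. CONCLUSION

We characterized the secret DMT with imperfect estimates of both channels, over all codebook distributions and prefix channels. One Gaussian scheme, (10), is optimal for all antenna numbers and estimate qualities. Either exact estimate recovers the full CSIT tradeoff, while two imperfect estimates add in multiplexing gain. Two problems remain: evaluating (9) in closed form when $n>k$ and $0<\alpha,\beta<1$, and deciding whether $\bar d_s=d_s$ always holds.

## APPENDIX I
## LOWER BOUND ON THE ERROR PROBABILITY

Let $[\xi]$ be the vector $\xi$ rounded to the Gaussian integer grid, and let $\mathsf H(\xi)$ be the Shannon entropy of $[\xi]$.

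*Lemma 1:* Let $U\in\mathbb C^p$ and $W\in\mathbb C^q$ be bounded random vectors with $\|U\|^2\le\rho$. Let $1\le s_0\le\rho$, and let $\Delta\succ0$ satisfy $\rho\Delta^2\preceq s_0I$. Let $\Gamma$ be an independent $q\times p$ matrix with $\|\Gamma\|\le1$ and density at most $c$. Fix a $q\times p$ matrix $D$, and matrices $C,F$ with $p$ columns and at most $n$ rows. Put $\Lambda_s=\rho^{-1}I+C^\dagger C+\Delta^2/s$. Then

$$\mathsf H(W+DU,FU)\le\mathbb E_\Gamma\mathsf H(W+\Gamma\Delta U,CU)+\max_{1\le s\le s_0}\log\frac{|\Lambda_s+D^\dagger D/s+F^\dagger F|}{|\Lambda_s|}+c\log\ell. \tag{15}$$

*Proof:* Let $s$ range over the $O(\ell)$ numbers $s_02^{-j}\ge1$, $j\ge0$. For each $s$, partition the points $x=(u,w)$ into cells labelled by $[(\Lambda_s^{1/2}u,w/\sqrt s)]$. Let $\mu_s(x)$ be the probability of the cell of $x$. Let $\mu_s^+(x)$ be the total probability of the cells whose labels are within distance $c$ of its label. Summing over cells gives $\mathbb E[\mu_s^+/\mu_s]\le c$.

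Suppose two points with difference $(u,w)$ give the same value of $[(W+\Gamma\Delta U,CU)]$ for some $\Gamma$. Then $\|Cu\|\le c$ and $\|w+\Gamma\Delta u\|\le c$. Since $\|\Delta u\|^2\le4s_0$, some $s$ is within a factor $4$ of $\max\{1,\|\Delta u\|^2\}$. For this $s$, the two labels are within distance $c$, and the collision has probability at most $cs^{-q}$ over $\Gamma$.

Let $\nu_\Gamma(x)$ be the probability of the rounded output produced by $x$. We have shown that

$$\mathbb E_\Gamma\nu_\Gamma(x)\le c\sum_ss^{-q}\mu_s^+(x)\le c\max_s\{s^{-q}\mu_s(x)\}\sum_s\frac{\mu_s^+(x)}{\mu_s(x)}.$$

Two applications of Jensen's inequality give

$$\mathbb E_\Gamma\mathsf H(W+\Gamma\Delta U,CU)\ge\mathbb E\min_s\{q\log s-\log\mu_s\}-c\log\ell.$$

For the other entropy, note that the image of a unit cube under a complex matrix $J$ meets at most $c|I+JJ^\dagger|$ grid cells. So on one cell of the $s$-th partition, $[(W+DU,FU)]$ takes at most

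$$N_s=cs^q\,|\Lambda_s+D^\dagger D/s+F^\dagger F|/|\Lambda_s|$$

values. Describe this output by naming $s$, then the cell, then one of these values. Gibbs' inequality gives

$$\mathsf H(W+DU,FU)\le\mathbb E\min_s\{\log N_s-\log\mu_s\}+c\log\ell.$$

Comparing the two bounds proves (15). ∎

We now prove (7).

*Step 1: Side information and coordinates.* Extra knowledge at the source cannot increase $P_e^*$. Reveal the last $k-q$ rows of $G$, and rotate the input so that they vanish outside their last $k-q$ columns. This preserves the law of the other channel entries and their estimates. Next reveal the last $k$ columns of $H$ and $G$. Write $X=(U,W,X_0)$, with blocks of lengths $p$, $q$ and $k-q$. Almost surely,

$$HX=L_D\binom{W+AU}{BU}+H_0X_0,\qquad GX=L_E\binom{W+EU}{X_0}. \tag{16}$$

Here $L_E$ consists of the last $k$ columns of $G$. The matrix $L_D$ consists of the columns of $H$ that multiply $W$, followed by the last $n_0$ columns of $I_n$.

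Restrict to the event, of probability at least $1/2$, that $L_D^{\pm1}$, $L_E^{\pm1}$ and $H_0$ have norm at most $c$. The matrices $A,B,E$ are then known, well-conditioned linear functions of the unrevealed entries. Define $\hat A,\hat B,\hat E$ by applying the same functions to the estimates.

On any fixed bounded set, these estimates have density bounded below. Given such estimates, put

$$\mathcal K_1=\{E:\|E-\hat E\|\le\sigma_\beta\},\qquad \mathcal K_2=\{(A,B):\|A-\hat A\|\le\sigma_\alpha,\ \|B-\hat B\|\le\sigma_\alpha\}.$$

The Gaussian posterior densities of $E$ and $(A,B)$ are at least $1/(c\operatorname{vol}\mathcal K_i)$ on the corresponding sets with doubled radii.

*Step 2: Rounding.* For standard $Z$, we have $I(\xi;\xi+Z)=\mathsf H(\xi)+O(1)$ uniformly in the law of $\xi$, since both $\xi-[\xi]$ and $[\xi+Z]-[\xi]$ have bounded second moments. Applying this also conditionally on $V$ gives $I(V;\xi+Z)=I(V;[\xi])+O(1)$.

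Replace $X$ by $\ell^{-1/2}X\mathbf 1\{\|X\|^2\le\ell\rho\}$. The discarded event has probability $\eta\le m/\ell$. For a bounded channel matrix, it contributes at most $\log2+c\eta\log(c\rho/\eta)=O(1)$ to the conditional entropy of either rounded output given the other. The scaling contributes $O(\log\ell)$. Thus, with the new $X$, which satisfies $\|X\|^2\le\rho$, (16) bounds the original mutual informations by

$$I(V;Y_D)-I(V;Y_E)\le I\big(V;[(W+AU,BU)]\,\big|\,[X_0]\big)-I\big(V;[W+EU]\,\big|\,[X_0]\big)+c\log\ell. \tag{17}$$

*Step 3: Families of channels without error.* Fix the source's knowledge, with $\hat E$, $\hat B$ and $\hat D=\hat A-\hat E$ in their unit balls. Let $\phi_1$ and $\phi_2$ be the conditional probabilities of secrecy failure and decoding failure for a scheme of secret rate $R'$. We claim that

$$\phi_1<\pi_1(a_1)/c\ \text{ and }\ \phi_2<\pi_2(a_2)/c\quad\Longrightarrow\quad R'\le a_1+a_2+c\log\ell. \tag{18}$$

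The conditional error probability is at least $\max\{\phi_1,\phi_2\}$. So (7) follows from (18) by taking $(a_1,a_2)=(a,R-a)$ and integrating over $(\hat E,\hat B,\hat D)$.

To prove (18), put $D_1=\hat A-E$ and $D_2=A-\hat E$, and define

$$\mathcal O_1=\{E\in\mathcal K_1:S_1(\hat B,D_1)\le a_1+c\},$$

$$\mathcal O_2=\{(A,B)\in\mathcal K_2:S_2(B,D_2)\le a_2+c\}.$$

Under the uniform laws on $\mathcal K_1$ and $\mathcal K_2$, the matrix $D$ of the reduced system is distributed as $D_1$ if $\beta\le\alpha$, and as $D_2$ if $\alpha\le\beta$. In either case, (S) gives $\operatorname{vol}\mathcal O_i\ge\pi_i(a_i)\operatorname{vol}\mathcal K_i$.

Put $C=\binom{B}{\varepsilon D_2}$ and

$$T_1=\rho^{-\alpha}I+D_1^\dagger D_1,\qquad \Delta_1=(\rho^\beta I+T_1^{-1})^{-1/2},$$

$$T_2=\rho^{-1}I+C^\dagger C,\qquad \Delta_2=(\rho^\alpha I+\varepsilon^2T_2^{-1})^{-1/2}.$$

Keep $B$ fixed and perturb the other matrices to

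$$E'=E+\Gamma_1\Delta_1,\qquad A'=A+\Gamma_2\Delta_2,$$

with each $\Gamma_i$ uniform on the ball of radius $1/2$. The perturbed channels lie in the doubled sets of Step 1. Since $\Delta_1^2\preceq T_1$ and $\varepsilon^2\Delta_2^2\preceq T_2$, the perturbation changes $T_i$, and hence $\Delta_i^2$, by at most a factor $4$ in the semidefinite order. The transition density from $E$ to $E'$ is therefore at most

$$c\,|\Delta_1(E')|^{-2q}\,\mathbf 1\{\|(E'-E)\Delta_1(E')^{-1}\|\le1\},$$

whose integral over $E$ is at most $c$.

If $E$ is uniform on $\mathcal O_1$, then $E'$ has density at most $c/\operatorname{vol}\mathcal O_1$. Secrecy thus fails at $E'$ with probability at most $c\phi_1/\pi_1(a_1)$. This is below $1/2$ when the constant in (18) is large enough. Hence there is an $E\in\mathcal O_1$ for which secrecy holds for at least half of the $\Gamma_1$. In the same way, there is an $(A,B)\in\mathcal O_2$ for which decoding succeeds for at least half of the $\Gamma_2$.

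Fix these $E,A,B$, and with them $C,T_i,\Delta_i$. From now on, let $\Gamma_1,\Gamma_2$ be independent and uniform on the two successful sets. Their densities are at most $c$.

*Step 4: The rate bound.* Let $\xi_1=W+E'U$ and $\xi_2=(W+A'U,CU)$. Since $CU$ contains $BU$, (17) gives

$$R'\le\mathbb E\big\{\mathsf H(\xi_2|[X_0])-\mathsf H(\xi_1|[X_0])\big\}+\mathbb E\big\{\mathsf H(\xi_1|V,[X_0])-\mathsf H(\xi_2|V,[X_0])\big\}+c\log\ell. \tag{19}$$

We apply Lemma 1 to the conditional laws in each term. The matrices $A'-E$ and $A-E'$ each have the form $D_1-\Gamma\Delta_1+O(\sigma_\alpha)$, and also the form $D_2+\Gamma'\Delta_2+O(\sigma_\beta)$, with $\|\Gamma\|,\|\Gamma'\|\le1$. So if $D$ is either of them, up to sign,

$$D^\dagger D\preceq cT_1,\qquad \varepsilon^2D^\dagger D\preceq cT_2. \tag{20}$$

For the first term, fix $\Gamma_2$. Use the lemma with $W+EU$ in place of $W$ and $(0,C)$ in place of $(C,F)$, and with $D=A'-E$, $\Delta=\Delta_1$, $s_0=\varepsilon^{-2}$. We have $(s\Lambda_s)^{-1}\preceq\rho^\beta I+T_1^{-1}$ and $1/s\ge\varepsilon^2$. By (20), the ratio in (15) is

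$$\begin{aligned}
&|I+D(s\Lambda_s)^{-1}D^\dagger|\;|I+C(\Lambda_s+D^\dagger D/s)^{-1}C^\dagger|\\
&\quad\le c\,|I+\rho^\beta DD^\dagger|\;|I+C(\rho^{-1}I+\varepsilon^2D^\dagger D)^{-1}C^\dagger|\\
&\quad=c\,|I+\rho^\beta D^\dagger D+\rho C^\dagger C|\ \le\ c\,|I+\rho C^\dagger C|.
\end{aligned} \tag{21}$$

For the second term, fix $\Gamma_1$. Use the lemma with $W+AU$ in place of $W$, the present $C$, and $F=0$, $D=E'-A$, $\Delta=\Delta_2$, $s_0=\rho$. The matrices $\Delta_2$ and $C^\dagger C$ commute, and comparing eigenvalues gives

$$(s\Lambda_s)^{-1}\preceq(C^\dagger C+\Delta_2^2)^{-1}\preceq2(C^\dagger C+\rho^{-\alpha}I)^{-1}+2\varepsilon^2T_2^{-1}.$$

By (20), the ratio in (15) is at most

$$c\,\frac{|I+\rho^\alpha(C^\dagger C+D^\dagger D)|}{|I+\rho^\alpha C^\dagger C|}\le c\,\frac{\exp S_1(\hat B,D_1)}{|I+\rho^\alpha C^\dagger C|}. \tag{22}$$

The last step uses (4), (20), $\|B-\hat B\|\le\sigma_\alpha$ and $\varepsilon\|D_2-D_1\|\le2\sigma_\alpha$.

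Substituting (21) and (22) into (19) gives

$$R'\le S_1(\hat B,D_1)+S_2(B,D_2)+c\log\ell\le a_1+a_2+c\log\ell.$$

This proves (18), and hence (7). ∎

## APPENDIX II
## CHOICE OF THE DUMMY RATE

We prove (12). First consider the reduced system. Let $j$ be the least nonnegative integer with $\pi_1(j)\ge\pi_2(R-j)$, and put $a^*(\hat B,\hat D)=j-1$. The functions $\pi_i$ vanish at negative arguments, so

$$P(S_1\le a^*)+P(S_2\le R-1-a^*)\le\sum_{i=0}^{\lfloor R\rfloor}\mathbb E\min\{\pi_1(i),\pi_2(R-i)\}\le(R+1)\Pi(R). \tag{23}$$

We transfer this bound to the true channel by Gaussian elimination in random coordinates.

For a block matrix $F$ whose leading block $F_{11}$ is $k\times k$, let $\operatorname{Sch}F=F_{22}-F_{21}F_{11}^{-1}F_{12}$. Call $F$ *regular* if $F_{21}F_{11}^{-1}$ and $F_{11}^{-1}F_{12}$ have norm at most $c$. The identity

$$\operatorname{Sch}F-\operatorname{Sch}F'=\begin{pmatrix}-F_{21}F_{11}^{-1}&I\end{pmatrix}(F-F')\binom{-F_{11}'^{-1}F'_{12}}{I}$$

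shows that $\operatorname{Sch}$ is $c$-Lipschitz on regular matrices. Fix a $c$-Lipschitz extension $\operatorname{Sch}^*$ to all matrices.

Let $O,O_1,O_2$ be independent Haar unitary matrices of sizes $m$, $n$ and $k+q$. Let $H'$ consist of the first $q$ rows of $O_1H$, and put

$$F_1=O_1HO,\quad F_2=O_2\binom{H'}GO,\quad B=\ell^{-2}\operatorname{Sch}F_1,\quad D=\ell^{-2}\operatorname{Sch}F_2.$$

If $n\le k$, omit $F_1$ and $B$.

The pair $(B,D)$ has density at most $\ell^c$. To see this, fix the unitaries. Then $F_2$ is standard, and given its other blocks, $\operatorname{Sch}F_2$ is a translate of its lower right block. Likewise, $\operatorname{Sch}F_1$ is a translate of a standard block that is independent of $F_2$ and of the other blocks of $F_1$.

For $x\in\mathbb C^m$, let $v(x)$ denote the last $p$ coordinates of $O^\dagger x$. Let $\mathcal G$ be the event that both of the following hold:

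- $F_1$ and $F_2$ are regular;
- for $i=1,2$, we have $\|x\|\le c\|v(x)\|$ on the span of the $p$ lowest eigenvectors of $M_i$.

Given almost any $(H,G)$, each requirement concerns a uniformly distributed subspace. For example, $F_{11}^{-1}F_{12}$ depends only on the span of the first $k$ rows of $F$. Hence $P(\mathcal G\mid H,G)\ge3/4$ for large $c$.

On $\mathcal G$, regularity gives

$$\|Bv(x)\|\le c\ell^{-2}\|Hx\|,\qquad \|Dv(x)\|\le c\ell^{-2}(\|Hx\|+\|Gx\|).$$

The Courant–Fischer theorem then yields

$$S_i(B,D)\le f_i(M_i),\qquad i=1,2. \tag{24}$$

Define $\hat B,\hat D$ by the formulas for $B,D$, with $\hat H,\hat G,\operatorname{Sch}^*$ in place of $H,G,\operatorname{Sch}$, and then add independent dithers uniform on balls of radii $\sigma_\alpha/4$ and $\sigma_\gamma/4$. On $\mathcal A\cap\mathcal G$, the Lipschitz property gives

$$\|\hat B\|\le1,\quad\|\hat D\|\le1,\quad \|B-\hat B\|\le\sigma_\alpha,\quad \|D-\hat D\|\le\sigma_\gamma.$$

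The reduced system is uniform on exactly this set. By the density bounds for $(B,D)$ and for the dithers, the law of $(B,D,\hat B,\hat D)$ restricted to $\mathcal A\cap\mathcal G$ is at most $\ell^c$ times the law of the reduced system. Thus (23) and (24) give

$$P(\mathcal A,\mathcal G,\ f_1(M_1)\le a^*)+P(\mathcal A,\mathcal G,\ f_2(M_2)\le R-1-a^*)\le\ell^c\,\Pi(R). \tag{25}$$

Finally, let $a(\hat H,\hat G)$ be a median of $a^*$ over the unitaries and dithers. Given the channels and their estimates, each of the events $\mathcal G\cap\{a^*\ge a\}$ and $\mathcal G\cap\{a^*\le a\}$ has probability at least $1/4$. So the left side of (12) is at most four times that of (25). ∎

## APPENDIX III
## EVALUATION OF THE OUTAGE EXPONENT

We need the DMT of a link with unequal SNRs. Related exponents appear in [20]; we include a proof.

*Lemma 2:* Let $M$ be a standard matrix with $b$ columns whose $i$-th row has been multiplied by $\rho^{s_i/2}$, where $s_1\ge s_2\ge\cdots\ge0$. Put $\kappa(t)=\#\{i:s_i>t\}$ and

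$$d(r)=\min\Big\{\int_0^{s_1}d_{b,\kappa(t)}(x(t))\,dt:\ x\ge0,\ \int_0^{s_1}x(t)\,dt\le r\Big\}.$$

For $r\ge0$ and large $c$, the probability $P(\log|I+M^\dagger M|\le r\ell+c)$ has exponent $d(r)$.

*Proof:* Let $\lambda$ be a positive integer and $\Xi$ an independent standard $b\times\lambda$ matrix. Integrating in the two possible orders gives

$$\mathbb E|I+M^\dagger M|^{-\lambda}=\mathbb Ee^{-\|M\Xi\|^2}=\mathbb E\prod_i|I+\rho^{s_i}\Xi^\dagger\Xi|^{-1}.$$

Put $w_j=2j-1+|b-\lambda|$ for $j\le\min\{b,\lambda\}$. By (5), the right side has exponent

$$\sum_j\min_{\theta\ge0}\Big\{w_j\theta+\int_\theta^\infty\kappa(t)\,dt\Big\}=\int_0^{s_1}\sum_j\min\{w_j,\kappa(t)\}\,dt.$$

In the special case of $\kappa$ rows with all $s_i=1$, evaluating the left side by (5) shows that $\sum_j\min\{w_j,\kappa\}=\min_x\{d_{b,\kappa}(x)+\lambda x\}$. Markov's inequality and Lagrange duality now show that the outage exponent is at least $d(r)$. Integer multipliers suffice because every $d_{b,\kappa}$ has integer slopes.

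For the reverse bound, note that the slope of $d_{b,\kappa}$ on $[j,j+1]$ is $-(b+\kappa-2j-1)$ for $j<\min\{b,\kappa\}$. We can therefore choose an optimal $x(t)$ that is integer valued, nonincreasing and at most $\min\{b,\kappa(t)\}$. Let $t_j$ be the length of $\{t:x(t)\ge j\}$. Then $t_j\le s_j$ and $\sum_jt_j\le r$.

Consider the matrices $M=LU$, where $L$ is lower trapezoidal with $|L_{ij}|^2\le\rho^{\min\{s_i,t_j\}}$, and $U$ is upper trapezoidal with unit diagonal and entries of modulus at most $1$. The $j$-th largest squared singular value of such a matrix is at most $c\rho^{t_j}$, so it is in outage. The entries before row scaling are bounded, and the Jacobian of $(L,U)\mapsto M$ is $\prod_j|L_{jj}|^{2(b-j)}$. This set therefore has probability exponent

$$\sum_{i,j}(s_i-t_{\min\{i,j\}})^+=\int_0^{s_1}(\kappa(t)-x(t))(b-x(t))\,dt=d(r).\qquad∎$$

In the reduced system, $(B,D)$ has bounded support and a bounded density, which is also bounded below near the origin. Scaling by a constant changes each $S_i$ by $O(1)$. We may therefore use the Gaussian exponents of (5) and Lemma 2.

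*Parts (a), (b) and (d).* In these cases $(\hat B,\hat D)$ determines one of $S_1,S_2$ to within $O(1)$. This follows from (S) if $\alpha\le\beta$ or $n\le k$, and from $S_2=0$ if $\alpha=1$. Splitting according to the integer part of the known quantity gives

$$(c\ell)^{-1}P(S_1+S_2\le R-c)\le\Pi(R)\le P(S_1+S_2\le R+c).$$

If $\max\{\alpha,\beta\}=1$, then $S_1+S_2=\log|I+\rho(B^\dagger B+D^\dagger D)|$, which proves (a).

If $\alpha=0$, then $S_1+S_2=\log|I+\rho B^\dagger B+\rho^\beta D^\dagger D|+O(1)$. Lemma 2 and convexity prove (b).

If $n\le k$, an eigenvalue $\rho^{-\theta}$ of $D^\dagger D$ contributes to $(S_1+S_2)/\ell$, in the limit,

$$(\alpha-\theta)^++(\beta-\theta)^+-(\alpha+\beta-1-\theta)^+.$$

This equals the summand in (d). It is strictly decreasing while positive, so the minimum in (d) is continuous in $r>0$. Now (5) proves (d).

*Part (c).* For $\alpha=0$, (13) reduces to $d_{p,n_0}(r)$, in agreement with (b). Let $\alpha>0$, and define

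$$g_u(x)=d_{p,n_0}(\min\{x,u\})+e_u(x).$$

At integers $x\le u$ it equals $(p-x)(n-x)$. At integers $u\le x\le p$ it equals $(p-u)(n_0-u)+(p-x)(q+u-x)^+$. These formulas show that $g_u$ is convex in $x$ and nonincreasing in $u$.

The right side of (13) is right-continuous in $r$ by compactness. It is also left-continuous. If $x>0$ at a minimizer, decrease $x$ slightly. If $x=0$, the objective does not depend on $u$, so take $u=0$ and decrease $y$.

Let $\rho^{-b_j}$ be the eigenvalues of $B^\dagger B$, with $b_j=\infty$ allowed, and put $\nu(t)=\#\{j:b_j<t\}$. The rate (5) equals $\int_0^\infty d_{p,n_0}(\nu(t))\,dt$. Since $\beta=0$, in the eigenbasis of $B^\dagger B$ we have

$$S_2=\ell\int_\alpha^1\nu+O(1),\qquad S_1=\ell\int_0^\alpha\nu+\log\big|I+D\operatorname{diag}(\rho^{\min\{b_j,\alpha\}})D^\dagger\big|+O(1).$$

Given $B$, Lemma 2 applies to the last determinant, with $\kappa=p-\nu$ almost everywhere on $(0,\alpha)$.

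We first bound the exponent of $\Pi$ from below. The estimate $\hat B$ determines each $\min\{b_j,\alpha\}$ to within $O(1/\ell)$. Divide its values into finitely many classes by rounding these numbers to a mesh $\eta$, and round $a/\ell$ to the same mesh. Then

$$\mathbb E\min\{\pi_1(a),\pi_2(R-a)\}\le\sum_{\text{classes}}\min\{P(\text{class},\,S_1\le a),\ P(\text{class},\,S_2\le R-a)\}.$$

In each class, choose the vector $(b_j)$ that dominates the second probability. Up to $O(\eta)$, the exponent of that term is at least

$$\int_0^\alpha d_{p,n_0}(\nu)+\max\Big\{\int_0^\alpha d_{p-\nu,q}(x-\nu),\ \int_\alpha^1d_{p,n_0}(\nu)\Big\} \tag{26}$$

for some function $x(t)\ge\nu(t)$ with $\int_0^\alpha x+\int_\alpha^1\nu\le r+O(\eta)$.

Put $u=\nu(\alpha)$. On $(0,\alpha)$ we have $\nu\le\min\{x,u\}$, so

$$d_{p,n_0}(\nu)\ge d_{p,n_0}(\min\{x,u\}),\qquad d_{p,n_0}(\nu)+d_{p-\nu,q}(x-\nu)=g_\nu(x)\ge g_u(x).$$

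By Jensen's inequality, (26) is at least the objective in (13), evaluated at the mean of $x(t)$ on $(0,\alpha)$ and the mean $y\ge u$ of $\nu(t)$ on $(\alpha,1)$. If $\alpha=1$, take $y=u$. Letting $\eta\to0$ gives the lower bound.

For the reverse bound, fix a feasible $(u,x,y)$. Choose a nondecreasing function $x(t)$ on $(0,\alpha)$ with values in $\{\lfloor x\rfloor,\lceil x\rceil\}$ and mean $x$. Choose $b_j\in[0,\alpha]$ so that $\nu(t)=\min\{x(t),u\}$ almost everywhere on this interval. Consider the event that $\|\hat D\|\le1/2$ and the ordered squared singular values of $\hat B$ are at most the corresponding $\rho^{-b_j}/c$. Its exponent is $\alpha d_{p,n_0}(\min\{x,u\})$. On this event, Lemma 2 shows that $\pi_1(\alpha x\ell+c)$ has exponent at most $\alpha e_u(x)$.

To bound $\pi_2$, rotate the rows so that the last $n_0-u$ rows of $\hat B$ have total norm at most $\sigma_\alpha/4$. Let $\Phi$ have $p-u$ orthonormal columns annihilated by the first $u$ rows of $B$. Interlacing gives

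$$S_2\le u(1-\alpha)\ell+\log|I+\rho\,\Phi^\dagger B^\dagger B\Phi|+c.$$

With probability at least $1/c$, the first $u$ rows of $\tilde B$ have total norm at most $1/2$. Given such rows, the lower $(n_0-u)\times(p-u)$ block of $B\Phi/\sigma_\alpha$ has density bounded below near the origin. Hence $\pi_2((1-\alpha)y\ell+c)$ has exponent at most

$$(1-\alpha)d_{p-u,n_0-u}(y-u)=(1-\alpha)d_{p,n_0}(y).$$

Substituting these bounds into (6) and using continuity in $r$ proves (c).

*Part (e).* We have $\Pi(R)\le\min_iP(S_i\le R)$. The event $S_1\le r\ell$ forces $\|B\|^2+\|D\|^2\le c\rho^{r-\alpha}$. If $r<1-\alpha$, the event $S_2\le r\ell$ forces $\|B\|^2\le c\rho^{r-1}$ and $\|D\|^2\le c\rho^{r-\beta}$. Therefore

$$\lim_{r\downarrow0}d_s(r)\ge p\max\{\alpha n,\ n_0+\beta q\}.$$

When $\alpha=1$, the first event alone gives this bound. The reverse inequality follows from the upper bound in Theorem 3, whose proof does not use Theorem 2.

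Finally, fix $\eta>0$. Except with polynomially small probability, the nonzero eigenvalues of $B^\dagger B$ and of $B^\dagger B+D^\dagger D$ lie in $[\rho^{-\eta},c]$. Put $\mu=\min\{p,n\}$ and $\mu_0=\min\{p,n_0\}$. Up to factors $\rho^{O(\eta)}$, the matrix $B^\dagger B+\varepsilon^2D^\dagger D$ then has $\mu_0$ eigenvalues equal to $1$ and $\mu-\mu_0$ equal to $\varepsilon^2$, and its other eigenvalues vanish. So $S_1/\ell$ and $S_2/\ell$ are within $O(\eta)$ of

$$r_1=\alpha\mu,\qquad r_2=(1-\alpha)\mu_0+\min\{\beta,1-\alpha\}(\mu-\mu_0).$$

Thus $\Pi(r\ell)$ is polynomially small for $r<r_1+r_2$, and tends to $1$ for $r>r_1+r_2$. The sum $r_1+r_2$ is the value stated in (e). ∎
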